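\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}

\title{Yang--Baxter flows associated to closed convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\subset\R^d$ be a pointed, spanning, closed convex cone and let $V$ be an isometric representation of $P$. The CCR flow and the CAR flow are two $E_0$-semigroups generated by the one-particle space of $V$. We determine all such $E_0$-semigroups when $d\geq 3$ and $V$ is lightlike. This covers the regular representation of the Lorentz cone, and sums of pullbacks of the shift along linearly independent functionals. The $E_0$-semigroups in question correspond exactly to unitary solutions of the Yang--Baxter equation. Conservation of particle number and factorisation of scattering are conclusions and are not assumed. We also construct these flows for every $P$-module and classify them up to cocycle conjugacy.
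\end{abstract}

\noindent {\bf AMS Classification No.:} Primary 46L55; Secondary 16T25, 81T05.

\tableofcontents

\section{Introduction}

The basic classification theorem for $E_0$-semigroups is due to Arveson: a one-parameter $E_0$-semigroup generated by its units is cocycle conjugate to a CCR flow, and the index tells these flows apart \cite{Arveson}. In particular, the CAR flows give nothing new \cite{PR}. Over cones of higher dimension there is more room. Arjunan and Sundar \cite{AS} showed that the CCR flow of a $P$-module remembers the module up to translation. It is now known that both the CCR flow and the CAR flow of a pure isometric representation $V$ remember $V$ \cite{Sundar,Srinivasan,NS}, that the two are usually not cocycle conjugate \cite{Srinivasan}, and that the CCR flows are the decomposable flows which have a unit \cite{Sundar}.

These results describe two known families. Arveson's theorem also says that, in one parameter, there are no others. We ask the corresponding question over a cone: \emph{what are all the $E_0$-semigroups generated by a given one-particle space?} For a natural class of one-particle spaces we answer it completely, and the answer is given by the Yang--Baxter equation. This introduction sets up the definitions, states the results and outlines the proof.

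Throughout, $P\subset\R^d$ is a closed convex cone with $P\cap -P=\{0\}$ and non-empty interior $\Omega$. We write $x\leq y$ if $y-x\in P$. We fix $a\in\Omega$ and use the norm
\[
\|x\|:=\inf\{t\geq 0:-ta\leq x\leq ta\}.
\]
All Hilbert spaces are separable. An \emph{$E_0$-semigroup} over $P$ is a point-$\sigma$-weakly continuous semigroup $\alpha=\{\alpha_x\}_{x\in P}$ of normal unital $*$-endomorphisms of a type I$_\infty$ factor. Its \emph{product system} consists of the Hilbert spaces $E(x):=\{T:\alpha_x(S)T=TS\text{ for all }S\}$, with the unitary multiplication $E(x)\otimes E(y)\to E(x+y)$. Two $E_0$-semigroups are cocycle conjugate if and only if their product systems are measurably isomorphic \cite{MS}. A \emph{unit} is a measurable, multiplicative, nowhere vanishing section of $E$.

\begin{dfn}\label{quant}
Let $V$ be a strongly continuous isometric representation of $P$. We call $\alpha$ a \emph{quantisation of $V$} if there are a unit $u$ with $\|u_x\|=1$ and linear isometries $j_x:Ker(V_x^*)\to E(x)\ominus\C u_x$ such that
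\begin{enumerate}
\item[(1)] $j_{x+y}(f+V_xg)=j_x(f)u_y+u_xj_y(g)$ for $x,y\in P$, and
\item[(2)] for $t>0$, the products $\xi_1\cdots\xi_r$ with $\xi_i\in\C u_{t_ia}+Ran(j_{t_ia})$ and $\sum t_i=t$ are total in $E(ta)$.
\end{enumerate}
\end{dfn}

Thus $\alpha$ is of type I along one interior ray, and the one-particle vectors of that ray remain one-particle vectors in all other directions. They are the additive decomposable vectors of \cite{Srinivasan}. The CCR and CAR flows of a pure $V$ are quantisations of $V$. Nothing is assumed about states of two or more particles; the definition allows collisions to change the particles or to create new ones.

Next we describe the representations. A \emph{height system} consists of the following.
\begin{enumerate}
\item[(1)] A second countable, locally compact Hausdorff $\R^d$-space $Y$, whose points we call \emph{particles}.
\item[(2)] A continuous function $h:Y\to\R$ with $h(y+ta)=h(y)+t$ for $t\in\R$, and $h(y+x)\geq h(y)$ for $x\in P$.
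\item[(3)] A non-zero direct integral $\fh=\int^\oplus_YK_y\,d\mu(y)$, with $\mu$ quasi-invariant and $\sigma$-finite, and a strongly continuous unitary representation $\tau$ of $\R^d$ on $\fh$ which implements the action on $L^\infty(Y,\mu)$.
\end{enumerate}
The associated isometric representation $V$ is the restriction of $\{\tau_x\}_{x\in P}$ to the space $\fh_+$ of sections supported in $\{h\geq 0\}$. We put
\[
h_y(x):=h(y-x)
\]
and call this the \emph{height of $y$ on the line $x$}, meaning the line $x+\R a$. The function $h_y$ is decreasing and $1$-Lipschitz, and $h_y(x+ta)=h_y(x)-t$. One may picture $y$ as the hypersurface $\{h_y=0\}$.

There are two basic examples. Let $A$ be a \emph{$P$-module}, i.e.\ a non-empty proper closed subset of $\R^d$ with $A+P\subset A$. Take $Y=\R^d$, $h(y)=\max\{t:y-ta\in A\}$ and $\fh=L^2(\R^d,K)$ with $\dim K=k$. Then $V$ is the shift $V^{(A,k)}$ on $L^2(A,K)$ studied in \cite{AS}. Secondly, let $\lambda$ belong to the dual cone $P^*$, with $\lambda(a)=1$. Take $Y=\R$, on which $x$ acts by adding $\lambda(x)$, and $h(t)=t$. This gives the pullback $S^\lambda$ of the one-parameter shift.

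Call a pointed closed convex cone $Q$, with $a$ in its interior, \emph{round} if each boundary ray of $Q$ lies in exactly one supporting hyperplane and each supporting hyperplane contains exactly one boundary ray. The Lorentz cone is round. Put
\[
\Lambda:=\{\lambda\in\partial Q^*:\lambda(a)=1\},\qquad Y_Q:=\R^d\sqcup(\Lambda\times\R),
\]
where $(\lambda,t)+x=(\lambda,t+\lambda(x))$. Define $h(y)=\min_{\lambda\in\Lambda}\lambda(y)$ for $y\in\R^d$, and $h(\lambda,t)=t$.

\begin{dfn}
We call $V$ \emph{lightlike} if it comes from a height system whose space is a closed invariant subset of $Y_Q$, for some round cone $Q$, with the function $h$ just defined.
\end{dfn}

The particles are then the translates of $-\partial Q$ and their tangent hyperplanes, which are the sets familiar from the Wiener--Hopf groupoid of $Q$ \cite{MR}. The measure and the multiplicities are arbitrary. For example, $V^{(Q,k)}$ is lightlike for every round cone $Q\supset P$. So is $\bigoplus_i S^{\lambda_i}\otimes 1_{K_i}$ whenever the $\lambda_i$ are linearly independent: take for $\Lambda$ an ellipsoid through them.

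Now we describe the invariant. Say that two particles \emph{cross} if $h_y-h_{y'}$ takes both signs, and let $X\subset Y^2$ be the set of crossing pairs. Say that a triple is \emph{braided} if $(h_{y_1},h_{y_2},h_{y_3})$ maps the boundary of some triangle in $\R^d$ to a loop which avoids the diagonal of $\R^3$ and has winding number $\pm1$ around it. The three hypersurfaces then have a common point, and any two of them cross.

\begin{dfn}
An \emph{$R$-matrix} for $V$ is a measurable field of unitaries $R(y,y'):K_y\otimes K_{y'}\to K_{y'}\otimes K_y$ on $X$ with the following properties.
\begin{enumerate}
\item[(R1)] $R(y',y)R(y,y')=1$ almost everywhere.
\item[(R2)] The operator $(R\psi)(y',y):=R(y,y')\psi(y,y')$ on $L^2(X)\subset\fh\otimes\fh$ commutes with every $\tau_x\otimes\tau_x$.
\item[(R3)] For almost every braided triple, the Yang--Baxter equation
\[
R_1(y_2,y_3)R_2(y_1,y_3)R_1(y_1,y_2)=R_2(y_1,y_2)R_1(y_1,y_3)R_2(y_2,y_3)
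\]
holds, where $R_1=R\otimes1$ and $R_2=1\otimes R$.
\end{enumerate}
\end{dfn}

To every height system and every $R$-matrix we associate, in Section 3, a quantisation $\alpha^{(V,R)}$ of $V$. We call it a \emph{Yang--Baxter flow}. If $F$ denotes the flip, then $R=F$ gives the CCR flow and $R=-F$ gives the CAR flow. Our main theorem says that there are no further quantisations.

\begin{thm}\label{main}
Let $d\geq3$, let $V$ be lightlike, and let $\alpha$ be an $E_0$-semigroup over $P$. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $\alpha$ is a quantisation of $V$.
\item[(2)] $\alpha$ is cocycle conjugate to $\alpha^{(V,R)}$ for some $R$-matrix $R$.
\end{enumerate}
Moreover, $R$ is determined by $u$ and $j$, and the equivalence class of $(V,R)$ is a complete invariant of the product system with its unit $u$.
\end{thm}

Here $(V,R)$ and $(V',R')$ are \emph{equivalent} if there is a unitary $W:\fh\to\fh'$ which intertwines $\tau$ with $\tau'$, maps $\fh_+$ onto $\fh'_+$, and satisfies $(W\otimes W)R=R'(W\otimes W)$. The first two conditions say exactly that $W$ extends a unitary intertwiner of $V$ and $V'$. For modules there is no need to keep track of the unit.

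\begin{thm}\label{modules}
Let $d\geq2$, let $V=V^{(A,k)}$ and $V'=V^{(A',k')}$ for arbitrary $P$-modules $A$ and $A'$, and let $R$ and $R'$ be $R$-matrices. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $\alpha^{(V,R)}$ is conjugate to $\alpha^{(V',R')}$.
\item[(2)] $\alpha^{(V,R)}$ is cocycle conjugate to $\alpha^{(V',R')}$.
\item[(3)] $A'$ is a translate of $A$, $k=k'$, and $(V,R)$ is equivalent to $(V',R')$.
\end{enumerate}
If no non-zero translation fixes $A$, equivalence means that $R'=(w\otimes w)R(w\otimes w)^*$, as functions of $y-y'$, for a single unitary $w:K\to K'$.
\end{thm}

The case $R=F$, $R'=F$ is the main theorem of \cite{AS}, whose results we use in the proof. There are many other $R$-matrices for a module. One is $r(y-y')F$, for any measurable $r$ of modulus one with $r(x)r(-x)=1$. Another is Yang's solution $(1+i\theta F)/(1+i\theta)$, where $\theta$ is a real linear function of $y-y'$. Two special cases of Theorem \ref{main} are worth stating.

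\begin{crlre}\label{finite}
Let $d\geq3$ and let $V=\bigoplus_iS^{\lambda_i}\otimes1_{K_i}$, with the $\lambda_i$ linearly independent. The quantisations of $V$ are given by the families of unitaries $R_{ij}:K_i\otimes K_j\to K_j\otimes K_i$, $i\neq j$, which satisfy $R_{ji}R_{ij}=1$ and the Yang--Baxter equation for all distinct $i,j,k$.
\end{crlre}

\begin{crlre}\label{lorentz}
Let $P$ be the Lorentz cone in $\R^d$, $d\geq3$, and let $V$ be the regular representation on $L^2(P)$. The cocycle conjugacy classes of quantisations of $V$ are in bijection with the measurable functions $r:\R^d\setminus(P\cup-P)\to\mathbb{T}$ satisfying $r(x)r(-x)=1$, modulo null sets. Exactly two classes are invariant under all linear automorphisms of $P$, namely those of the CCR flow and the CAR flow.
\end{crlre}

When $d=1$ no two particles cross, and there is only one quantisation. When $d=2$ there are no braided triples, so (R3) is vacuous. The proof of Theorem \ref{main} uses $d\geq3$ in Lemma \ref{geometry}. We make no claim that all quantisations are Yang--Baxter flows in the plane, or for a general module.

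Let us explain the method and its sources. Along each line $x+\R a$, a quantisation looks like a Fock space. Moving the line produces a dynamics of particles with $d-1$ time variables, about which we know only that it is unitary and causal and that isolated particles move freely. The key observation is that a lightlike particle which is lowest on a line cannot be caught by the others if the line moves in a suitable direction. From this we deduce that a collision of two particles returns the same two particles. Collisions of three particles can be avoided by moving the line around them. Comparing the two ways around gives (R3).

That extra commuting translations should force factorised scattering is an old idea in physics \cite{ZZ,Parke}, where it is argued with asymptotic states and conserved charges. The picture of $R$-matrices attached to the crossings of an arrangement is Baxter's \cite{Baxter}. Fock spaces twisted by a position dependent $R$-matrix were introduced by Liguori and Mintchev \cite{LM}; see also \cite{DKLP}. Product systems over $\mathbb{N}^d$ are described by the Yang--Baxter equation \cite{FS}, for the purely algebraic reason that $\mathbb{N}^d$ has finitely many generators. Locating particles by vacuum projections comes from the one-parameter theory of Tsirelson and Liebscher \cite{Liebscher}. To our knowledge, the $E_0$-semigroups $\alpha^{(V,R)}$ and their classification are new.

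The paper is organised as follows. Section 2 translates Definition \ref{quant} into a statement about Fock spaces attached to lines. Section 3 constructs $\alpha^{(V,R)}$. Section 4, the heart of the paper, analyses the collision of two particles. In Section 5 we prove the results stated above. The appendix contains a lemma which lets us replace the order of $P$ by that of $Q$.

\section{The Fock picture}

In this section and the next, $V$ comes from an arbitrary height system. We often use the following consequence of quasi-invariance and Tonelli's theorem.
\begin{enumerate}
\item[$(*)$] A measurable set $B\subset Y^n$ is null if, for every $y\in Y^n$, the set of $s\in\R^n$ with $(y_1+s_1a,\dots,y_n+s_na)\in B$ is Lebesgue null.
\end{enumerate}
For instance, on a fixed line almost no pair of particles has equal heights.

A \emph{configuration on the line $x$} is a finite, possibly empty, tuple $y=(y_1,\dots,y_n)$ with $h_{y_1}(x)<\dots<h_{y_n}(x)$. The configurations form a second countable locally compact space $C_x$. Put
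\[
\clf_x:=L^2(C_x)\subset\bigoplus_{n\geq0}\fh^{\otimes n},
\]
and let $e$ be the vacuum vector. Let $\clf_x^-$ and $\clf_x^+$ be the subspaces on which all heights are negative, respectively non-negative. Concatenation identifies $\clf_x$ with $\clf_x^-\otimes\clf_x^+$. The tensor powers of $\tau_z$ give a unitary $\tau_z:\clf_x\to\clf_{x+z}$.

\begin{dfn}
A \emph{Fock picture} consists of a Hilbert space $\clh$, a homomorphism $U$ from $\R^d$ to its unitary group, and unitaries $J_x:\clf_x\to\clh$, $x\in\R^d$, such that
\begin{enumerate}
\item[(F1)] $J_{x+ta}=J_x$ and $U_zJ_x=J_{x+z}\tau_z$,
\item[(F2)] the restriction of $J_x$ to $\C e\oplus\fh$ does not depend on $x$, and
\item[(F3)] the factors $N_x:=J_x(1\otimes B(\clf_x^+))J_x^*$ satisfy $N_{x'}\subset N_x$ whenever $x\leq x'$.
\end{enumerate}
Its \emph{transition operators} are $\Theta_{x'x}:=J_{x'}^*J_x$.
\end{dfn}

We regard $\C e\oplus\fh$ as a subspace of $\clh$, and call $J_x^*\xi$ the \emph{wave function of $\xi$ on the line $x$}. Put $\clh_z^+:=N_ze=J_z\clf_z^+$ and $\clh_z^-:=N_z'e=J_z\clf_z^-$. For $\xi=Se\in\clh_z^-$ and $\eta=Te\in\clh_z^+$, with $S\in N_z'$ and $T\in N_z$, the \emph{product at the cut $z$} is $\xi\cdot\eta:=STe$. Its wave function on the line $z$ is the concatenation of those of $\xi$ and $\eta$.

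For $z\leq z'$, put $\clh(z,z'):=\clh_z^+\cap\clh_{z'}^-$. By (F3),
\[
\clh=\clh_z^-\otimes\clh(z,z')\otimes\clh_{z'}^+.
\]
So the spaces $\clh(0,x)$, with the multiplication $(\xi,\eta)\mapsto\xi\cdot U_x\eta$, form an algebraic product system. It has the unit $e$, and $\clh(0,x)\cap\fh=Ker(V_x^*)$.

\begin{ppsn}\label{picture}
We have the following.
\begin{enumerate}
\item[(1)] Every quantisation $(\alpha,u,j)$ has a canonical Fock picture in which $E(x)=\clh(0,x)$, $u_x=e$ and $j_x$ is the inclusion.
\item[(2)] If $U$ is strongly continuous in a Fock picture, then $\alpha_x:=Ad(U_x)|_{N_0}$ is a quantisation of $V$ with that picture.
\item[(3)] If two quantisations have the same transition operators, then their product systems are isomorphic by a map preserving $u$ and $j$.
\end{enumerate}
\end{ppsn}

\textit{Proof.} (1) For $z\leq z'$ take a copy $\clh(z,z')$ of $E(z'-z)$. Embed it in the copies attached to larger order intervals by multiplying on both sides by $u$. Let $\clh$ be the inductive limit, and let $U_x$ translate the intervals by $x$. The multiplication of $E$ gives factorisations $\clh=\clh_z^-\otimes\clh_z^+$, and the factors $1\otimes B(\clh_z^+)$ decrease with $z$. By Definition \ref{quant}(1), the maps $j_x$ combine to an isometry $\fh\to\clh$ which intertwines $\tau$ and $U$.

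Fix $x$ and divide a bounded interval of heights into finitely many cells. The vectors of $\clf_x$ with at most one particle in each cell, and none elsewhere, form the tensor product over the cells of the spaces $\C e\oplus\fh_{\mathrm{cell}}$. Multiplication maps this space isometrically into $\clh$. These maps are compatible with enlarging the interval and refining the cells. Their domains have dense union, since ties are null, and so do their ranges, by Definition \ref{quant}(2). They define $J_x$, and (F1)--(F3) hold by construction.

(2) Identify $N_0$ with $B(\clh_0^+)$. Since $\clh_0^+=\clh(0,x)\otimes U_x\clh_0^+$, the intertwiners of $\alpha_x$ are the maps $\eta\mapsto\xi\cdot U_x\eta$ with $\xi\in\clh(0,x)$. The space $\clh(0,ta)$ consists of the wave functions on the line $0$ with all heights in $[0,t)$. Both conditions of Definition \ref{quant} follow.

(3) The unitary $G:=J_0'J_0^*$ satisfies $GJ_x=J_x'$ and $GU_x=U_x'G$. It therefore restricts to a multiplicative family of unitaries $G_x:E(x)\to E'(x)$ preserving $u$ and $j$. For measurable sections $\xi,\eta$ and $x\leq ta$,
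\[
\langle G_x\xi_x|\eta_x\rangle=\langle G_{ta}(\xi_xu_{ta-x})|\eta_xu'_{ta-x}\rangle.
\]
For fixed $t$ the right side is measurable in $x$. Hence the family is measurable. \hfill $\Box$

\medskip
The next lemma contains everything that we use about causality.

\begin{lmma}\label{split}
In any Fock picture the following hold.
\begin{enumerate}
\item[(1)] If $z\leq z'$, then $\clh_z^-\subset\clh_{z'}^-$ and $\clh_{z'}^+\subset\clh_z^+$. For $\xi\in\clh_z^-$ and $\eta\in\clh_{z'}^+$, the product $\xi\cdot\eta$ is the same at all cuts $z''$ with $z\leq z''\leq z'$.
\item[(2)] Let $\psi_1,\dots,\psi_r\in\clf_x$ have their heights in successive intervals $I_1,\dots,I_r$, separated by gaps larger than $2\delta$, and let $\|x'-x\|\leq\delta$. Then $\Theta_{x'x}\psi_i$ has its heights within $\delta$ of $I_i$, and
\[
\Theta_{x'x}(\psi_1\otimes\dots\otimes\psi_r)=\Theta_{x'x}\psi_1\otimes\dots\otimes\Theta_{x'x}\psi_r.
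\]
\end{enumerate}
\end{lmma}

\textit{Proof.} For (1), write $\xi=Se$ and $\eta=Te$ with $S\in N_z'\subset N_{z''}'$ and $T\in N_{z'}\subset N_{z''}$. The product is $STe$ at each cut. For (2), apply (1) repeatedly to the inequalities $x+(s-\delta)a\leq x'+sa\leq x+(s+\delta)a$. \hfill $\Box$

\section{The holonomy calculation}

Let $R$ be an $R$-matrix, and extend it by the flip to pairs which do not cross. For $y\in Y^n$ put
\[
H_y(x):=(h_{y_1}(x),\dots,h_{y_n}(x))\in\R^n.
\]
Let $Z^0\subset\R^n$ be the set of points with no three equal coordinates. Let $Z_y\supset Z^0$ be the set of points at which no four coordinates agree, and three agree only if the corresponding particles are braided. Both sets are open.

For a permutation $\sigma$, write $K_\sigma:=K_{y_{\sigma(1)}}\otimes\dots\otimes K_{y_{\sigma(n)}}$. Given $t\in Z_y$, consider the permutations which arrange the coordinates of $t$ in weakly increasing order. They differ by permutations within blocks of size at most three. For almost every $y$, (R1) and (R3) are the Coxeter relations for these blocks. So $R$ identifies the corresponding spaces $K_\sigma$ consistently. A permutation which orders a point near $t$ also orders $t$. We obtain a flat Hilbert bundle over $Z_y$, whose holonomy applies $R$ whenever two neighbours trade places. Over $Z^0$ this construction needs only (R1).

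\begin{lmma}\label{generic}
Fix a segment and a filled triangle in $\R^d$. For almost every $y\in Y^n$, the function $H_y$ maps the segment into $Z^0$, with no ties at its end points, and maps the triangle into $Z_y$.
\end{lmma}

\textit{Proof.} Replacing $y_i$ by $y_i+s_ia$ adds $s$ to $H_y$. By $(*)$ it suffices to fix $y$ and treat almost every $s$; the exceptional sets are analytic, hence measurable. The differences of three heights form a Lipschitz map $D$ into $\R^2$, and those of four heights form a Lipschitz map into $\R^3$. A Lipschitz image of a segment in $\R^2$, or of a triangle in $\R^3$, is null. This excludes triple ties on the segment and quadruple ties on the triangle.

By Rademacher's theorem and the area formula, almost every value of $D$ on the triangle is taken only at interior points where $D$ has an invertible derivative. A small triangle around such a point has winding number $\pm1$. So every triple tie in the triangle belongs to a braided triple. \hfill $\Box$

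\medskip
Define a unitary $T_{x'x}:\clf_x\to\clf_{x'}$ by reordering each configuration and applying the holonomy along $H_y([x,x'])$. This definition uses only (R1). On two-particle vectors, $T_{x'x}$ is the identity on $C_x\cap C_{x'}$ and is $R$ on $C_x\setminus C_{x'}$.

We shall need the following description of $T_{x'x}$. Divide $[x,x']$ into $m$ equal steps of norm $\delta$. Let $G_m$ be the set of tuples which, at each division point, have no ties and no three heights in an interval of length $4\delta$. These sets are open and permutation invariant. Their union is conull by Lemma \ref{generic} and compactness. At a division point, a tuple in $G_m$ splits into single particles and pairs, separated by gaps larger than $2\delta$. Hence:
\begin{enumerate}
\item[$(**)$] On $G_m$, the operator $T_{x'x}$ is a product of $m$ steps, each of which applies $R$ to those pairs whose order it reverses.
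\end{enumerate}
This shows that $T_{x'x}$ is given by a measurable field, and, with (R2), that $\tau_zT_{x'x}=T_{x'+z,x+z}\tau_z$. Clearly $T_{x+ta,x}=1$. Lemma \ref{generic} for triangles gives
\[
T_{x''x'}T_{x'x}=T_{x''x}.
\]

\begin{ppsn}\label{model}
The data $\clh:=\clf_0$, $J_x:=T_{0x}$ and $U_x:=T_{0x}\tau_x$ form a Fock picture with transition operators $T_{x'x}$, and $U$ is strongly continuous.
\end{ppsn}

\textit{Proof.} The identities above show that $U$ is a homomorphism and give (F1). Condition (F2) is clear. If all gaps between the heights of $\psi\in\clf_0$ exceed $2\delta$, then $U_x\psi=\tau_x\psi$ for $\|x\|<\delta$. Such vectors are dense, so $U$ is strongly continuous. Since $N_x=U_xN_0U_x^*$, it remains to show that $N_x\subset N_0$ for $x\in P$. By continuity we may take $x\in\Omega$.

For $0\leq s\leq t\leq1$, consider the broken line
\[
\gamma_{s,t}(r):=\begin{cases}sx+(r-s)a&\text{if }r\leq s,\\ rx&\text{if }s\leq r\leq t,\\ tx+(r-t)a&\text{if }r\geq t.\end{cases}
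\]
For each particle $p\in Y$, the function $h_p\circ\gamma_{s,t}$ decreases strictly from $+\infty$ to $-\infty$. Its zero $k_{s,t}(p)$ is continuous in $(s,t)$, and $k_{s,s}(p)=s+h_p(sx)$. If three particles have the same value of $k_{s,t}$, then they have equal heights over a point of $[0,x]$. So, for almost every $y\in Y^n$, the map $(s,t)\mapsto(k_{s,t}(y_i))_i$ takes values in $Z^0$. By $(*)$ we may also assume that it has no ties at $(0,0)$, $(0,1)$ and $(1,1)$.

The operator $T_{x0}$ is the holonomy along the side $s=t$ of the parameter triangle. It therefore equals the holonomy along $(0,0)\to(0,1)\to(1,1)$. Ordering particles by $k_{0,1}$ gives a Fock space
\[
\clf_0^-\otimes\mathcal{M}\otimes\clf_x^+,
\]
where $\mathcal{M}$ accounts for the particles with $h_p(0)\geq0>h_p(x)$. Along the first leg, the particles with $h_p(0)<0$ do not move and remain below all the others. So its holonomy is $1\otimes T^+$, for a unitary $T^+:\clf_0^+\to\mathcal{M}\otimes\clf_x^+$. Similarly the second leg gives $T^-\otimes1$, with $T^-:\clf_0^-\otimes\mathcal{M}\to\clf_x^-$. Thus $T_{x0}=(T^-\otimes1)(1\otimes T^+)$, and
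\[
N_x=1\otimes (T^{+})^*\big(1\otimes B(\clf_x^+)\big)T^+\subset N_0.
\]
This proves (F3). \hfill $\Box$

\medskip
We define $\alpha^{(V,R)}$ to be the quantisation provided by Propositions \ref{model} and \ref{picture}(2). For the CCR flow, $J_x$ is symmetrisation, and for the CAR flow it is antisymmetrisation. Their transition operators are therefore those of $R=F$ and $R=-F$. By Proposition \ref{picture}(3) they are cocycle conjugate to $\alpha^{(V,F)}$ and $\alpha^{(V,-F)}$.

\section{Lack of particle production}

In this section $d\geq3$, $V$ is lightlike with respect to the round cone $Q$, and we fix a Fock picture. By Proposition \ref{enlarge} in the appendix, Lemma \ref{split} holds for the order and the norm defined by $Q$ and $a$. \emph{Throughout this section the order and the norm are those of $Q$.}

We begin with the geometry. For $\lambda\in\Lambda$, let $c_\lambda\in\partial Q$ be the vector of norm one with $\lambda(c_\lambda)=0$. It depends continuously on $\lambda$, and $\nu(c_\lambda)>0$ for every $\nu\in\Lambda\setminus\{\lambda\}$. Consequently no three points of $\Lambda$ are collinear. A compactness argument also gives
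\begin{equation}\label{half}
\lambda(b)>0\ \Longrightarrow\ b+rc_\lambda\in Int(Q)\ \text{ for all large }r.
\end{equation}

Each $h_y$ is concave. Call $\lambda$ a \emph{slope of $y$ at $x$} if $y=(\lambda,t)$, or if $y\in\R^d$ and $\lambda$ minimises $\nu(y-x)$ over $\nu\in\Lambda$. In either case
\[
h_y(x-rc_\lambda)=h_y(x)\qquad(r\geq0),
\]
while the height of every other particle is non-decreasing in $r$. For $y\in\R^d$ we call $y+\R a$ the \emph{apex line} of $y$. If $x$ is not on an apex line of $y$, then the slope is unique and $h_y$ has derivative $-\lambda$ at $x$. In that case $h_y$ is also constant along $x+rc_\lambda$, $r\geq0$, until the apex line, if any, is reached.

For a pair of particles $w=(w_1,w_2)$, put
\[
w^*:=(w_2,w_1),\qquad O(w):=\{x:h_{w_1}(x)<h_{w_2}(x)\},\qquad m_w:=\min(h_{w_1},h_{w_2}).
\]

\begin{lmma}\label{geometry}
We have the following.
\begin{enumerate}
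\item[(1)] If $h_y=m_w$ on a non-empty open set, then $y\in\{w_1,w_2\}$. If $w_1\neq w_2$, then $O(w)\cup O(w^*)$ is dense.
\item[(2)] The set $O(w)$ is connected.
\item[(3)] Suppose that $O(w)\neq\emptyset$ and $x\in O(w^*)$. Then there is a point $q$, on neither apex line, with $h_{w_1}(q)=h_{w_2}(q)$ and the following properties. The slopes $\lambda_1,\lambda_2$ of $w_1,w_2$ at $q$ are distinct. With $c_i:=c_{\lambda_i}$, we have $x=q-\ell c_2$ for some $\ell>0$, and
\[
q-rc_1\in O(w),\qquad q-rc_2\in O(w^*)\qquad(r>0).
\]
\end{enumerate}
\end{lmma}

\textit{Proof.} (1) It suffices to show that $y=y'$ whenever $h_y=h_{y'}$ on a non-empty open set. This is clear if both particles lie in $\Lambda\times\R$. Suppose that $y\in\R^d$. It has slope $\lambda$ only on the set $y+\R a-\R_+c_\lambda$, which has dimension $2<d$. So two different slopes $\lambda,\nu$ occur on the open set, away from the apex lines. Hence $y'\in\R^d$ as well, and $y-y'\in\R c_\lambda\cap\R c_\nu=\{0\}$.

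(2) Let $x\in O(w)$ and let $\lambda$ be a slope of $w_2$ at $x$. Move $x$ in the direction $c_\lambda$. Then $h_{w_2}$ stays constant and $h_{w_1}$ does not increase. If $w_2\in\R^d$, this joins $x$ within $O(w)$ to the apex line of $w_2$, which lies in $O(w)$. Now let $w_2=(\lambda,t)$. If $w_1=(\lambda,t')$, then $O(w)$ is empty or is $\R^d$. Otherwise $h_{w_1}(x+rc_\lambda)\to-\infty$, uniformly for $x$ in compact sets. So the segment between any two points of $O(w)$ can be pushed into $O(w)$.

(3) Let $\lambda_2$ be the slope of $w_2$ at $x$, and move $x$ in the direction $c_2$. By the proof of (2) we eventually enter $O(w)$. Let $q$ be the first point at which the heights agree. It is on neither apex line, since these lie in $O(w)$ and $O(w^*)$. If $\lambda_1=\lambda_2$, the heights would agree at $x$, so $\lambda_1\neq\lambda_2$. Along $q-rc_2$, the height of $w_2$ is constant, and that of $w_1$ is non-decreasing with initial derivative $\lambda_1(c_2)>0$. The same holds with the indices exchanged. \hfill $\Box$

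\medskip
We now introduce a way of following configurations from line to line. A \emph{germ} is a pair $(x,y)$ with $y\in C_x$. For a Borel set $B\subset C_x$, write $\clh_x[B]:=J_xL^2(B)$. A germ $(x,y)$ \emph{lies in} a closed subspace $S\subset\clh$ if $\clh_x[B]\subset S$ for some neighbourhood $B$ of $y$. Two germs $(x,y)$ and $(x',y')$ are \emph{linked} if $\clh_x[B]$ and $\clh_{x'}[B']$ are non-orthogonal for all neighbourhoods $B$ of $y$ and $B'$ of $y'$. Linked germs cannot lie in orthogonal subspaces. Germs on the same line are linked only if they are equal. By (F2), a germ with at most one particle is linked only to germs with the same configuration.

\begin{lmma}\label{links}
We have the following.
\begin{enumerate}
\item[(1)] Let $B\subset C_x$ be compact, and let $L\subset C_{x'}$ consist of the configurations linked to some point of $B$. Then $L$ is closed and $\clh_x[B]\subset\clh_{x'}[L]$.
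\item[(2)] Let $(x,y)$ be linked to $(x'',y'')$ and let $x'\in\R^d$. Then there are $\tilde y$ and $\tilde y''$, arbitrarily close to $y$ and $y''$, and a germ $(x',v)$ linked to both $(x,\tilde y)$ and $(x'',\tilde y'')$.
\item[(3)] If $x$ and $x'$ lie in the same component of $\{z:y\in C_z\}$, then $J_x=J_{x'}$ on $L^2(B)$ for some neighbourhood $B$ of $y$.
\item[(4)] If $(x,y)$ and $(x',y')$ are linked, then their first heights differ by at most $\|x-x'\|$, and so do their last heights.
\end{enumerate}
\end{lmma}

\textit{Proof.} (1) By compactness, each point outside $L$ has a neighbourhood $B'$ with $\clh_{x'}[B']\perp\clh_x[B]$. Countably many such neighbourhoods cover the complement of $L$.

(2) Apply (1) to compact neighbourhoods of $y$ and of $y''$. The two resulting subsets of $C_{x'}$ must meet.

(3) Join $x$ to $x'$ by a path in the component, and divide it into steps that are small compared with the gaps of $y$ along the path. Apply Lemma \ref{split}(2) to single particles at each step, and use (F2).

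(4) This follows from Lemma \ref{split}(1) and the inequalities $x+(s-\delta)a\leq x'+sa\leq x+(s+\delta)a$, where $\delta=\|x-x'\|$. \hfill $\Box$

\medskip
In the situation of (3) we say that $(x,y)$ and $(x',y)$ are the same germ. In particular, by Lemma \ref{geometry}(2), the germ $(x,w)$ of a pair is the same for all $x\in O(w)$. We call it \emph{the pair $w$}. If $x\in O(w)$ and $(x,y)$ is linked to the pair $w$, then $y=w$.

The next lemma expresses the fact that the lowest particle cannot be caught.

\begin{lmma}\label{first}
Let $(x,y)$ be linked to $(x',y')$, with $y$ non-empty, and let $\lambda$ be a slope of $y_1$ at $x$.
\begin{enumerate}
\item[(1)] We have $h_{y_1'}(x')\leq h_{y_1}(x)-\lambda(x'-x)$.
\item[(2)] If $(x',y')$ is a pair $w$ and the ray $x-\R_+c_\lambda$ meets $O(w)$, then $y=w$.
\end{enumerate}
\end{lmma}

\textit{Proof.} Let $\epsilon>0$ be smaller than the first gap of $y$. Put $z:=x+(h_{y_1}(x)+\epsilon)a$ and $z_r:=z-rc_\lambda\leq z$. Then $h_{y_1}(z_r)=-\epsilon$ for every $r\geq0$. Fix $r$. For a small product neighbourhood $B_1\times B'$ of $y$, the space $\clh_x[B_1\times B']$ is spanned by the vectors $f\cdot\eta$ with
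\[
f\in L^2(B_1)\subset\clh_{z_r}^-,\qquad\eta\in\clh_x[B']\subset\clh_z^+.
\]
By Lemma \ref{split}(1), these are also products at the cut $z_r$. So $(x,y)$ lies in $(\clh_{z_r}^+)^\perp$.

If (1) fails, then $p:=x'+h_{y_1'}(x')a$ satisfies $\lambda(p-z)>0$ for small $\epsilon$. By (\ref{half}), $p-z_r\in Int(Q)$ for large $r$. Then $(x',y')$ lies in $\clh_{z_r}^+$, a contradiction.

For (2), choose $r$ with $x-rc_\lambda\in O(w)$. On this line the wave function of $f\cdot\eta$ is $f$ followed by the wave function of $\eta$. Comparing with the pair $w$, we find that $y_1=w_1$ and that the germ $(x,(y_2,\dots,y_n))$ is linked to the single particle $w_2$. Hence $y=w$. \hfill $\Box$

\medskip
We can now identify the lowest particle after a collision.

\begin{ppsn}\label{rear}
If $(x,y)$ is linked to the pair $w$, then $h_{y_1}(x)=m_w(x)$ and $y_1\in\{w_1,w_2\}$.
\end{ppsn}

\textit{Proof.} Moving $x$ slightly does not change the germ. So, by Lemma \ref{geometry}(1), it suffices to prove the equality for $x\in O(w)\cup O(w^*)$. If $x\in O(w)$, then $y=w$. Assume that $x\in O(w^*)$ and use the notation of Lemma \ref{geometry}(3). Put $h_0:=h_{w_1}(q)=h_{w_2}(q)=m_w(x)$.

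On the lines $q-rc_1\in O(w)$, the first height of $w$ is $h_0$. Letting $r\to0$, we see that the pair $w$ lies in $\clh^+_{q+(h_0-\epsilon)a}$ for every $\epsilon>0$. Since $x\leq q$, it lies in $\clh^+_{x+(h_0-\epsilon)a}$. Thus $h_{y_1}(x)\geq h_0$.

For the reverse inequality we look just beyond the collision. Put $x_k:=q-c_2/k$. By Lemma \ref{links}(2), we can choose $w^k\to w$, $y^k\to y$ and $v^k\in C_{x_k}$ such that
\begin{equation}\label{approx}
\begin{gathered}
(x_k,v^k)\text{ is linked to the pair }w^k\text{ and to }(x,y^k),\\
x_k\in O((w^k)^*),\qquad q-c_1/k\in O(w^k).
\end{gathered}
\end{equation}
Apply Lemma \ref{links}(4) to the lines $x_k$ and $q-c_1/k$. It shows that all the heights of $v^k$ on the line $x_k$ tend to $h_0$, uniformly in the particle.

Let $\nu_k$ be a slope of $v_1^k$ at $x_k$. Passing to a subsequence, assume that $\nu_k\to\nu$. Any given $x'\in O(w)$ belongs to $O(w^k)$ for large $k$. So Lemma \ref{first}(1) gives, in the limit,
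\[
h_{w_1}(x')\leq h_0-\nu(x'-q)\qquad(x'\in O(w)).
\]
If $(\lambda_1-\lambda_2)(b)>0$, then $q+sb\in O(w)$ for small $s>0$. Differentiating at $s=0$, we get $(\lambda_1-\nu)(b)\geq0$. Therefore $\lambda_1-\nu$ is a multiple of $\lambda_1-\lambda_2$. As no three points of $\Lambda$ are collinear, $\nu\in\{\lambda_1,\lambda_2\}$.

Suppose that $\nu=\lambda_1$. Then $x_k-c_{\nu_k}\to q-c_1\in O(w)$, so $x_k-c_{\nu_k}\in O(w^k)$ for large $k$. Lemma \ref{first}(2) gives $v^k=w^k$, which is impossible since $x_k\notin O(w^k)$. Hence $\nu=\lambda_2$. Now apply Lemma \ref{first}(1) to $(x_k,v^k)$ and $(x,y^k)$. In the limit,
\[
h_{y_1}(x)\leq h_0-\lambda_2(x-q)=h_0.
\]
This completes the proof. \hfill $\Box$

\medskip
Together with Lemma \ref{links}(1), the proposition has the following consequence.
\begin{enumerate}
\item[$(\dagger)$] For any line $x$ and any $\epsilon>0$, the pair $w$ lies in the space of vectors whose wave function on $x$ has at least two particles and first height within $\epsilon$ of $m_w(x)$.
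\end{enumerate}
Next we show that, if a collision produced extra particles, the second particle could never overtake the first.

\begin{lmma}\label{second}
Let $(x,y)$ be linked to the pair $w$, and suppose that $y$ has at least three particles. Let $\lambda$ be a slope of $y_2$ at $x$. Then $h_{y_1}(x-rc_\lambda)\leq h_{y_2}(x)$ for every $r\geq0$.
\end{lmma}

\textit{Proof.} Suppose not. Put $c:=c_\lambda$, $s:=h_{y_2}(x)$ and $y':=(y_1,y_2)$. The function $r\mapsto h_{y_1}(x-rc)$ is concave and non-decreasing. So there is $r_0>0$ such that it is less than $s$ before $r_0$ and greater than $s$ after $r_0$. Choose $\epsilon\in(0,r_0)$ with $s+3\epsilon<h_{y_3}(x)$, and put
\[
z':=x-(r_0-\epsilon/2)c+(s+\epsilon)a,\qquad z:=x+(s+3\epsilon)a.
\]
Since $x-(r_0-\epsilon/2)c\in O(y')$, the pair $y'$ lies in $\clh_{z'}^-$. The non-empty germ $(x,(y_3,\dots,y_n))$ lies in $\clh_z^+$.

Let $W$ be the set of $x'\in O((y')^*)$ with $\|x'-(x-r_0c)\|<\epsilon/2$. It is open and non-empty. For $x'\in W$ we have $z'\leq x'+(s+2\epsilon)a\leq z$. By Lemma \ref{split}(1), the wave functions on the line $x'$ of vectors supported near $(x,y)$ are therefore spanned by concatenations: a wave function of the pair $y'$ is followed by one of the remaining particles. By $(\dagger)$, they have at least three particles, and their first height is arbitrarily close to $m_{y'}(x')=h_{y_2}(x')$.

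Comparing with $(\dagger)$ for $w$, we get $h_{y_2}=m_w$ on $W$. So $y_2\in\{w_1,w_2\}$. By Proposition \ref{rear}, also $y_1\in\{w_1,w_2\}$. Thus $w=y'$ or $w=(y')^*$, and $O(w)$ contains $x$ or $W$. On these lines the germ $(x,y)$ has at least three particles, whereas the pair $w$ has exactly two. This contradicts the fact that they are linked. \hfill $\Box$

\begin{ppsn}\label{elastic}
If $(x,y)$ is linked to the pair $w$, then $y=w$ or $y=w^*$.
\end{ppsn}

\textit{Proof.} Moving $x$ slightly, we may assume that $x\in O(w)\cup O(w^*)$. Only the case $x\in O(w^*)$ needs an argument, and then $w$ is a crossing pair.

Suppose first that $y$ has two particles. Applying $(\dagger)$ to both pairs, we get $m_y=m_w$ everywhere. Each $h_{w_i}$ agrees with $m_y$ on a non-empty open set. So $\{w_1,w_2\}=\{y_1,y_2\}$ by Lemma \ref{geometry}(1).

Now suppose that $y$ has at least three particles. Take $q$, $h_0$ and the sequences (\ref{approx}) as in the proof of Proposition \ref{rear}. That proposition gives $h_{y_1}(x)=h_0$ and $v_1^k=w_2^k$. If $v^k$ had two particles, then $v^k=(w^k)^*$ by the case just treated. For large $k$ we have $x\in O((w^k)^*)$, and it would follow that $y^k=v^k$, which is false. So $v^k$ has at least three particles for large $k$.

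Put $s_k:=h_{v_2^k}(x_k)$, so that $s_k\to h_0$. Let $\nu_k$ be a slope of $v_2^k$ at $x_k$, and put $c^k:=c_{\nu_k}$. By Lemma \ref{second},
\[
\phi_k(r):=h_{w_2^k}(x_k-rc^k)\leq s_k\qquad(r\geq0).
\]
Any limit point $c$ of $(c^k)$ thus satisfies $h_{w_2}(q-rc)\leq h_0$ for $r\geq0$. Differentiating gives $\lambda_2(c)\leq0$, so $c=c_2$. Hence $c^k\to c_2$, and
\[
x_k':=x_k-\ell c^k\longrightarrow x.
\]

We claim that $\phi_k<s_k$ on $[0,\ell]$ for large $k$. We have $\phi_k(0)<s_k$. Suppose that $\phi_k$ first reaches $s_k$ at $r_0\leq\ell$. For large $k$ the segment $[x_k,x_k']$ avoids any apex line of $w_2^k$. So $\phi_k$ is differentiable at its maximum point $r_0$, and $\phi_k'(r_0)=0$. This means that $\nu_k$ is the slope of $w_2^k$ at $x_k-r_0c^k$. But then $\phi_k$ is constant near $r_0$, contrary to the choice of $r_0$. The claim follows.

Thus $x_k'\in O(v_1^k,v_2^k)$, and the second height of this pair on the line $x_k'$ is still $s_k$. For small $\epsilon>0$, put $z:=x_k+(s_k+\epsilon)a$. The pair $(v_1^k,v_2^k)$ lies in $\clh^-_{z-\ell c^k}$, and the germ of the remaining particles of $v^k$ lies in $\clh_z^+$. By Lemma \ref{split}(1), the germ $(x_k,v^k)$ lies in the space of vectors whose wave function on $x_k'$ has at least two particles of height less than $s_k+\epsilon$.

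For large $k$, the germs $(x,y^k)$ and $(x_k',y^k)$ are the same, and this germ is linked to $(x_k,v^k)$. Therefore $h_{y_2^k}(x_k')\leq s_k$. In the limit $h_{y_2}(x)\leq h_0=h_{y_1}(x)$, which is absurd. \hfill $\Box$

\begin{crlre}\label{twobody}
There is a unique measurable field of unitaries $R$ on $X$ with the following property. For all $x,x'$, the operator $\Theta_{x'x}$ acts on two-particle vectors as the identity on $C_x\cap C_{x'}$ and as $R$ on $C_x\setminus C_{x'}$. This field satisfies (R1) and (R2).
\end{crlre}

\textit{Proof.} The assertion about $C_x\cap C_{x'}$ follows from Lemmas \ref{geometry}(2) and \ref{links}(3). Let
\[
D_{x'x}:=\{w\in Y^2:x\in O(w),\ x'\in O(w^*)\}.
\]
Up to a null set, this is the two-particle part of $C_x\setminus C_{x'}$. Let $B\subset D_{x'x}$ be compact. Proposition \ref{elastic} and Lemma \ref{links}(1) give $\clh_x[B]\subset\clh_{x'}[B^*]$, where $B^*=\{w^*:w\in B\}$. By symmetry, equality holds. By inner regularity it holds for all Borel sets $B\subset D_{x'x}$. So, after exchanging the two variables, $\Theta_{x'x}$ is decomposable over $D_{x'x}$. It is thus given by a measurable field of unitaries $R_{x'x}(w)$.

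By the first assertion, $R_{x'x}=R_{z'z}$ almost everywhere on $D_{x'x}\cap D_{z'z}$. The open sets $D_{z'z}$, with $z,z'$ rational, cover $X$. Hence these fields patch to a single field $R$. Finally, $\Theta_{xx'}\Theta_{x'x}=1$ gives (R1), and (F1) gives (R2). \hfill $\Box$

\section{Proof of the main theorem}

We return to the order and the norm of $P$. We first determine when two Yang--Baxter flows are isomorphic by a map preserving the unit. This works for arbitrary height systems.

\begin{ppsn}\label{pointed}
The product systems of $\alpha^{(V,R)}$ and $\alpha^{(V',R')}$ are isomorphic by a map preserving the vacuum units if and only if $(V,R)$ and $(V',R')$ are equivalent. In that case the two flows are conjugate.
\end{ppsn}

\textit{Proof.} Such an isomorphism extends to the inductive limits. It gives a unitary $G:\clh\to\clh'$ which preserves $e$, the translations, the spaces $\clh_z^\pm$ and the products at all cuts. Observe that
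\begin{equation}\label{intrinsic}
\fh=\{\xi\in\clh\ominus\C e:\ \xi\in\clh_z^-+\clh_z^+\text{ for every }z\in\R^d\}.
\end{equation}
Indeed, the inclusion $\subset$ is clear. Conversely, take $z=ta$ with $t$ rational. The wave function on the line $0$ of a vector on the right then vanishes on all configurations with at least two particles.

So $G$ restricts to a unitary $W:\fh\to\fh'$ which intertwines $\tau$ and $\tau'$ and maps $\fh_+$ onto $\fh_+'$. Any such $W$ intertwines the projections onto the sets $\{y:h_y(z)\geq0\}$, and hence all the height functions. Since $J_x$ is built from products of one-particle vectors, $GJ_x=J_x'\bigoplus_nW^{\otimes n}$. Comparing the transition operators on two particles gives $(W\otimes W)R=R'(W\otimes W)$.

Conversely, let $W$ be an equivalence. By $(**)$, the operator $\bigoplus_nW^{\otimes n}$ intertwines $T_{x'x}$ and $T'_{x'x}$. So it intertwines $U$ and $U'$ and carries $N_0$ onto $N_0'$ of the second flow. It is a conjugacy preserving the vacuum. \hfill $\Box$

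\medskip
\textit{Proof of Theorem \ref{main}.} Being a quantisation is a property of the product system. So (2) implies (1), by Proposition \ref{model}.

Assume (1). Take the Fock picture of $(\alpha,u,j)$, and let $R$ be the field given by Corollary \ref{twobody}. Since $R$ satisfies (R1), the operators $T_{x'x}$ of Section 3 are defined. We claim that
\begin{equation}\label{equal}
\Theta_{x'x}=T_{x'x}\qquad(x,x'\in\R^d).
\end{equation}
Divide $[x,x']$ into $m$ equal steps of norm $\delta$, and consider vectors supported in $G_m$. At each division point, their configurations split into single particles and pairs separated by gaps larger than $2\delta$. By Lemma \ref{split}(2), the transition operator of one step acts on these clusters separately. By (F2) and Corollary \ref{twobody}, it applies $R$ to those pairs whose order is reversed, and does nothing else. In particular it preserves the property of being supported in $G_m$. Composing the steps and comparing with $(**)$, we obtain (\ref{equal}) on $G_m$. As $\bigcup_mG_m$ is conull, the claim follows.

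The operators $\Theta_{x'x}$ satisfy $\Theta_{xx''}\Theta_{x''x'}\Theta_{x'x}=1$. So, for almost every triple of particles, the holonomy is trivial around the boundary of every triangle with rational vertices. For three particles, $Z^0$ is the complement of the diagonal in $\R^3$. Its fundamental group is $\mathbb{Z}$, and a generator passes once through each of the six orderings. The holonomy of a generator is therefore trivial precisely when the Yang--Baxter equation holds. If a triple is braided, some triangle is mapped to a generator, and after a small perturbation its vertices are rational. This proves (R3).

Thus $R$ is an $R$-matrix. By (\ref{equal}), $\alpha$ and $\alpha^{(V,R)}$ have the same transition operators. Proposition \ref{picture}(3) now gives (2), with an isomorphism preserving $u$ and $j$. The Fock picture, and hence $R$, is determined by $u$ and $j$. The last assertion is Proposition \ref{pointed}. \hfill $\Box$

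\medskip
For Theorem \ref{modules} we use three results of \cite{AS}, valid for $d\geq2$.
\begin{enumerate}
\item[(a)] The representation $V^{(A,k)}$ has no non-zero additive cocycle. That is, every continuous map $x\mapsto b_x\in Ker(V_x^*)$ with $b_{x+y}=b_x+V_xb_y$ vanishes (Corollary 2.6).
\item[(b)] If $V^{(A,k)}$ and $V^{(A',k')}$ are unitarily equivalent, then $A'$ is a translate of $A$ and $k=k'$ (Theorem 1.2).
\item[(c)] If no non-zero translation fixes $A$, the commutant of the von Neumann algebra generated by $V^{(A,k)}$ is $1\otimes B(K)$ (Corollaries 3.4 and 3.5).
\end{enumerate}

\begin{lmma}\label{unit}
Let $d\geq2$ and $V=V^{(A,k)}$. Every unit of $\alpha^{(V,R)}$ is of the form $\chi(x)u_x$, where $u$ is the vacuum unit and $\chi$ is a scalar function.
\end{lmma}

\textit{Proof.} Let $v$ be a unit. Along the ray $\R_+a$ the product system is an exponential one. Its units are scalar multiples of exponential vectors \cite[Section 2.6]{Arveson}. Hence the vacuum coefficient $\chi(x)$ of $v_x$ is non-zero on this ray. Since $\chi$ is multiplicative and every $x\in P$ is dominated by some $ta$, it is non-zero everywhere.

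Let $b_x$ be the one-particle component of $v_x/\chi(x)$. Multiplication adds particle numbers, so $b_{x+y}=b_x+V_xb_y$. The function $x\mapsto\|b_x\|^2$ is additive and non-negative. Thus $\|b_x\|^2\leq t\|b_a\|^2$ for $0\leq x\leq ta$, and it follows that $b$ is continuous. By (a), $b=0$.

An exponential vector is determined by its one-particle component, so $v_{ta}=\chi(ta)u_{ta}$. For $x\leq ta$ we get $v_xv_{ta-x}=\chi(ta)u_xu_{ta-x}$. Hence $v_x$ is a multiple of $u_x$. \hfill $\Box$

\medskip
\textit{Proof of Theorem \ref{modules}.} Proposition \ref{pointed} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial. Assume (2). By Lemma \ref{unit}, an isomorphism of the product systems sends $u_x$ to $\chi(x)u_x'$, where $\chi$ is a measurable character of modulus one. Dividing by $\chi$, we may assume that it preserves the vacuum. Proposition \ref{pointed} and (b) now give (3). Finally, if $A'=A+z$ and no non-zero translation fixes $A$, then by (c) every unitary intertwiner has the form $\tau_z\otimes w$. By (R2), $R$ is almost everywhere a function of $y-y'$. The last assertion follows. \hfill $\Box$

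\medskip
\textit{Proof of Corollary \ref{finite}.} Here $Y$ is a finite disjoint union of lines, indexed by $i$. Two particles cross precisely when their indices differ. By linear independence, a triple is braided precisely when its indices are distinct. Also $\R^d$ acts transitively on the pairs with given indices $i\neq j$. So (R2) says that $R$ is almost everywhere a constant $R_{ij}$ on these pairs. Now apply Theorem \ref{main}. \hfill $\Box$

\medskip
\textit{Proof of Corollary \ref{lorentz}.} Two particles $y,y'\in\R^d$ cross precisely when $y-y'\notin P\cup-P$. In multiplicity one, (R3) is automatic. So the $R$-matrices are the functions $r(y-y')$ of the statement. The first assertion follows from Theorems \ref{main} and \ref{modules}.

The classes of the CCR and CAR flows are invariant, since $x\mapsto V_{gx}$ is unitarily equivalent to $V$ for every linear automorphism $g$ of $P$. Conversely, suppose that $\alpha=\alpha^{(V,R)}$ is cocycle conjugate to $\{\alpha_{gx}\}_{x\in P}$. By Lemma \ref{unit} we may choose the isomorphism $E(x)\to E(gx)$ to preserve the vacuum. It extends to a unitary $G$ on $\clh$ which satisfies $GU_x=U_{gx}G$ and carries the product at the cut $z$ to the product at the cut $gz$. By (\ref{intrinsic}), $G$ preserves $\fh$. By (c), its restriction $W$ to $\fh$ is a scalar multiple of $f\mapsto f\circ g^{-1}$.

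Given cuts $z$ and $z'$, let $\psi$ be supported on the pairs with $y\in(P+z')\setminus(P+z)$ and $y'\in(P+z)\setminus(P+z')$. Then $J_z\psi=J_{z'}R\psi$. The two sides are obtained by taking products of one-particle vectors at the cuts $z$ and $z'$ respectively. Applying $G$, we get $J_{gz}(W\otimes W)\psi=J_{gz'}(W\otimes W)R\psi$. Hence $(W\otimes W)R\psi=R(W\otimes W)\psi$. Countably many such sets of pairs cover $X$, so $r\circ g=r$ almost everywhere.

The automorphism group of $P$ is transitive on $\R^d\setminus(P\cup-P)$. So an invariant class has $r$ almost everywhere constant, and $r(x)r(-x)=1$ forces $r=\pm1$. \hfill $\Box$

\section{Appendix}

We show here that a quantisation is causal for every cone for which its one-particle space is causal. The symbols $\leq$ and $\|\cdot\|$ refer to $P$.

\begin{ppsn}\label{enlarge}
Fix a Fock picture. Let $Q$ be a pointed closed convex cone with $a$ in its interior, and suppose that $h(y+v)\geq h(y)$ for all $y\in Y$ and $v\in Q$. Then Lemma \ref{split} holds for the order and the norm defined by $Q$.
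\end{ppsn}

\textit{Proof.} Part (2) of Lemma \ref{split} follows from part (1), so we prove (1).

On $\clh\ominus\C e$, let $\rho(x)$ be multiplication by the first height on the line $x$. Its spectral subspace for $[s,\infty)$ is $\clh^+_{x+sa}\ominus\C e$. Let $f:\R\to\R$ be bounded, increasing and $L$-Lipschitz. If $\|x'-x\|\leq\delta$, then Lemma \ref{split}(1) for $P$ gives
\[
1_{[s,\infty)}(\rho(x'))\leq1_{[s,\infty)}(\rho(x)+\delta)\qquad(s\in\R).
\]
Integrating against $df(s)$ gives $f(\rho(x'))\leq f(\rho(x)+\delta)$. By symmetry, the operator $D:=f(\rho(x'))-f(\rho(x))$ has norm at most $L\delta$.

Now take $x'=x+\epsilon v$ with $v\in Q$, and $\delta=\epsilon\|v\|$. Let $\Pi_\delta$ be the projection onto the configurations on the line $x$ which have just one particle, or whose first gap exceeds $2\delta$. By Lemma \ref{split}(2) for $P$, the operator $D$ acts on the range of $\Pi_\delta$ as multiplication by
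\[
f(h_{y_1}(x'))-f(h_{y_1}(x))\leq0.
\]
As $D$ is self-adjoint, it commutes with $\Pi_\delta$. Hence
\[
\langle D\xi|\xi\rangle\leq L\delta\,\|(1-\Pi_\delta)\xi\|^2=o(\epsilon)\qquad(\epsilon\downarrow0).
\]
This holds at every $x$. So the Lipschitz function $t\mapsto\langle f(\rho(x+tv))\xi|\xi\rangle$ has non-positive upper right derivative everywhere, and is non-increasing. Letting $f$ tend to $1_{[0,\infty)}$, we obtain $\clh^+_{x+v}\subset\clh^+_x$. The same argument with the last height gives $\clh^-_x\subset\clh^-_{x+v}$.

It remains to compare products. Let $z'-z\in Q$, and suppose first that $\xi\in\clh^-_{z-\epsilon a}$ and $\eta\in\clh^+_{z'+\epsilon a}$ for some $\epsilon>0$. For every $p$ on the segment $[z,z']$, the inclusions just proved give $\xi\in\clh^-_{p-\epsilon a}$ and $\eta\in\clh^+_{p+\epsilon a}$. By Lemma \ref{split}(1) for $P$, the product $\xi\cdot\eta$ is the same at all cuts within distance $\epsilon$ of $p$. It is therefore constant along the segment. As $\epsilon$ varies, such vectors are dense in $\clh_z^-$ and $\clh_{z'}^+$. So the products at $z$ and $z'$ agree for all $\xi\in\clh_z^-$ and $\eta\in\clh_{z'}^+$. The same argument applies to any cut between $z$ and $z'$ in the order of $Q$. \hfill $\Box$

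\end{document}
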